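\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\RP{{\mathbb R}P^3}
\def\A{{\mathcal A}}
\def\hA{\widehat{\mathcal A}}
\def\bA{\overline{\mathcal A}}
\def\bR{\overline R}
\def\F{{\mathcal F}}
\def\Lap{{\mathcal L}}
\def\e{{\mathbf e}}
\def\fk{{\mathbf k}}
\def\diag{\operatorname{diag}}
\def\sn{\operatorname{sn}}

\begin{document}

\title[Integral universal $sl_2$ invariants]{Integral universal $sl_2$ invariants
and their refinements for rational homology $3$--spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Universal quantum invariants, spin refinements, Ohtsuki series,
LMO invariant}

\begin{abstract}
For every rational homology $3$--sphere we construct one universal invariant
which dominates the $SU(2)$ and $SO(3)$ quantum invariants together with all
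their spin and cohomological refinements. It is defined over $\Z$ when $H_1$
is cyclic. In general, the primes that have to be inverted are exactly those
at which $H_1$ is not cyclic.

We then decide, for every $b$ and every level $r\nmid 6$, whether the Ohtsuki
series (or the LMO invariant) and the linking form determine the level $r$
invariants of manifolds with $|H_1|=b$. For the $SU(2)$ invariant of even level
this holds if and only if $b$ is divisible neither by $16$ nor by the square of
an odd prime factor of $r$. For the refinements, $16$ is replaced by $4$.
\end{abstract}

\maketitle

\section*{Introduction}

Habiro \cite{Ha} showed that the $sl_2$ Witten--Reshetikhin--Turaev invariants
of an integral homology $3$--sphere are the values of one element of
$\varprojlim\Z[q]/((q;q)_n)$. Beliakova, Blanchet and Le \cite{BBL} extended
this to manifolds with $H_1=\Z/2\Z$. Their theory has integer coefficients and
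covers all roots of unity and the refined invariants. Moreover, their universal
invariant is determined by the Ohtsuki series. In this paper we find out how
far these properties extend to arbitrary rational homology $3$--spheres
($\Q$HS).

\subsection{Universal quantum invariants}
Throughout, $M$ is a $\Q$HS, $H=H_1(M,\Z)$, $b=|H|$, and $H_p$ is the
$p$--primary part of $H$. For $b=2$, the main theorem of \cite{BBL} says that
the quantum invariants of $M$, divided by those of $\RP$, are the values of an
element of
$$\widehat{\Z[v]}_2=\varprojlim\Z[v^{\pm1}]/((-v^2;-v)_{2n})\subset\Z[[v-1]],
\qquad v^2=q.$$

Universal invariants were later constructed for $SO(3)$ and all $b$ by Le
\cite{Le} and Beliakova--B\"uhler--Le \cite{BBuL}, for $SU(2)$ and odd $b$ by
B\"uhler \cite{Bu}, and for $H=(\Z/2)^n$, with refinements, in \cite{BBL2}.
The survey \cite{BL} leaves $SU(2)$ with general even $b$ open. For $b>2$
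these constructions invert $b$, and this disconnects $q=1$ from the roots of
unity whose order is not coprime to $b$. Whether the Le--Murakami--Ohtsuki
(LMO) invariant determines the quantum invariants at those roots is asked in
\cite{BBL2,BBuL,HL}. Some restriction is to be expected: Li and Li \cite{LL}
found two lens spaces with equal Ohtsuki series and different $SO(3)$
invariants.

\subsection{Results}
Put $\e(x)=\exp(2\pi ix)$. At level $r$ we write $\xi^x=\e(x/r)$ for
$x\in\Q$; other primitive roots give Galois conjugate invariants. Let
$\tau_r(M)$ be the $SU(2)$ invariant for even $r$ and the $SO(3)$ invariant
for odd $r$. For odd $r$, the $SU(2)$ invariant is $\tau_r(M)$ times a function
of the linking form \cite{KM}.

A {\em structure of level $r$} is a spin structure if $4\mid r$, and a class in
$H^1(M,\Z/2)$ if $r\equiv2\pmod4$. For odd $r$ there is just one, trivial,
structure. The refined invariants of \cite{KM} satisfy
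$\tau_r(M)=\sum_\sigma\tau_r(M,\sigma)$.

\subsubsection{The universal invariant}
In Section 1 we define a free $\Z[q^{\pm1}]$--module $\A_M$ with one generator
for each spin$^c$ structure. For each $r\ge1$ and each structure $\sigma$ of
level $r$ there is an expansion map $T_{r,\sigma}:\A_M\to\C[[h]]$, given by
Gauss sums, under which $q$ acts as $\xi e^h$. These data depend only on a
linking matrix of $M$. Let $\hA_M[1/N]$ be the closure of the image of
$\A_M\otimes\Z[1/N]$ in
$$\F_M=\prod_{r,\sigma}\C[[h]],$$
with the product of the $h$--adic topologies.

\begin{Thm}\label{one}
Let $M$ be any $\Q$HS, and let $d$ be the product of the primes $p$ for which
$H_p$ is not cyclic. There is a unique $I_M\in\hA_M[1/d]$ such that
$$T_{r,\sigma}(I_M)|_{h=0}=(1-\xi)\,\tau_r(M,\sigma)$$
for all $r\ge2$ and all $\sigma$. Its expansion at $r=1$ is $1-q$ times the
Ohtsuki series. If $I_M\in\hA_M[1/N]$, then $d$ divides $N$.
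\end{Thm}

Thus nothing is inverted when $H$ is cyclic, whatever its order. For $b=2$ we
have $\hA_M\cong\widehat{\Z[v]}_2$, and $I_M/I_{\RP}$ is the invariant of
\cite{BBL}.

\subsubsection{The Ohtsuki series}
We say that an invariant $J$ {\em determines $\tau_r$ in order $b$} if any two
$\Q$HS with $|H_1|=b$, isomorphic linking forms and equal $J$ have equal
$\tau_r$.

\begin{Thm}\label{two}
Let $b\ge1$ and $r\nmid6$. The following are equivalent.

(a) The Ohtsuki series determines $\tau_r$ in order $b$.

(b) The LMO invariant determines $\tau_r$ in order $b$.

(c) One has $p^2\nmid b$ for every odd prime $p\mid r$, and $16\nmid b$ if $r$
is even.
\end{Thm}

\subsubsection{Spin structures and cohomological classes}
For the refined invariants we use the same terminology. Here we compare pairs
$(M,\sigma)$ and $(M',\sigma')$ having surgery presentations with the same
linking matrix, in which $\sigma$ and $\sigma'$ are given by the same vector.

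\begin{Thm}\label{three}
Let $r\nmid 6$ be even. The Ohtsuki series determines the refined invariants of
level $r$ in order $b$ if and only if $p^2\nmid b$ for every prime $p\mid r$.
The same holds for the LMO invariant.
\end{Thm}

In particular, for squarefree $b$ all the refinements are determined by the
Ohtsuki series. In both theorems the arithmetic condition remains sufficient
when $r\mid6$. We do not settle the finer problem in which the linking form is
fixed instead of $b$. For instance, the anisotropic form on $(\Z/p)^2$, $p$
odd, is not decided here.

\subsection{Plan of the paper}
Section 1 sets up the Laplace transform of \cite{BBL} with values in $\A_M$.
The splitting of this transform into residue classes follows \cite{BBuL} and
the homological blocks of \cite{GPPV}. Theorem \ref{one} is proved in
Section 2, using diagonalization by lens spaces as in \cite{Oh,Le,BBuL}.
Section 3 proves the positive parts of Theorems \ref{two} and \ref{three},
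except for three non--cyclic groups $H_2$. These need a $2$--adic analytic
continuation, given in Section 4 and the Appendix. Section 5 contains the
counterexamples.

\section{Laplace transform}

\subsection{Quantum invariants}
Let $M$ be obtained by surgery on a link $L$ with $m$ components. Let $B$ be
the linking matrix, with $m_+$ positive and $m_-$ negative eigenvalues. We
write $xBy$ for $x^TBy$. Then $H=\Z^m/B\Z^m$, with linking form
$\lambda(a,x)=aB^{-1}x\bmod\Z$. Two manifolds with isomorphic linking forms
have presentations with the same $B$. If the form is presented by a diagonal
matrix, $B$ can be taken to be that matrix with some entries $\pm1$ added
(see \cite{Du,Le}).

A structure of level $r$ is a vector $\sigma\in(\Z/2)^m$, with $\sigma=0$ for
odd $r$ and $B\sigma\equiv(1+r/2)\diag B$ for even $r$. Let $\sum^{r,\sigma}$
denote the sum over all $\nu\in(\Z/2r)^m$ with $\nu\equiv\sigma\pmod 2$, and
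put $n_i=\nu_i+1$. Let $\{n\}=q^{n/2}-q^{-n/2}$ and $[n]=\{n\}/\{1\}$. Then
$$\tau_r(M,\sigma)=\frac{F_L}{F_+^{m_+}F_-^{m_-}},\qquad
F_L={\sum}^{r,\sigma}J_L(n_1,\dots,n_m)\prod_i[n_i]\Big|_{q=\xi}.$$
Here $J_L$ is the colored Jones polynomial, and $F_\pm$ is the same sum for the
$\pm1$--framed unknot with its unique structure. The formula also defines
$\tau_r(M,K,\sigma)$ for a link $K\subset M$ with odd colors. These invariants
are multiplicative under connected sum.

\subsection{The module $\A_M$}
For $c\in\Z^m$ with $c\equiv\diag B\pmod 2$, put
$$\delta(c)=\frac{cB^{-1}c-m_++m_-}4,\qquad
w_{r,\sigma}(c)=\frac{\xi^{\delta(c)}}{\gamma_+^{m_+}\gamma_-^{m_-}}
{\sum}^{r,\sigma}\xi^{(\nu B\nu+2c\cdot\nu)/4}.$$
Here $\gamma_\pm\ne0$ is the last sum for $B=c=\pm1$. Suppose $By\in2\Z^m$,
and $y\in2\Z^m$ if $r$ is odd. Shifting $\nu$ by $y$ gives
\begin{equation}\label{shift}
w_{r,\sigma+y}(c)=w_{r,\sigma}(c+By).
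\end{equation}
So $w_{r,\sigma}(c)$ depends only on the spin$^c$ structure
$c\bmod 2B\Z^m$.

Let $\A_M=\A_B$ be the $\Z[q^{\pm1}]$--module with generators
$\langle c\rangle$ and relations
$\langle c+2Bx\rangle=q^{-c\cdot x-xBx}\langle c\rangle$. Put
$$T_{r,\sigma}(q^j\langle c\rangle)=
w_{r,\sigma}(c)\,\xi^{j-\delta(c)}e^{(j-\delta(c))h},\qquad
T_r=\sum_\sigma T_{r,\sigma}.$$
We regard $\langle c\rangle$ as $q^{-\delta(c)}$ times a spin$^c$ structure.
Both $\delta$ and $w$ are unchanged by handle slides and by the stabilizations
$(B,c)\mapsto(B\oplus\pm1,c\oplus\pm1)$. Hence $\A_M$ and $T_{r,\sigma}$ do not
depend on the presentation. Connected sum corresponds to tensor product. We
use the same symbol for an element of $\A_M$ and its image in $\F_M$.

Fix $\omega\in\Z^m$ with $B\omega\equiv\diag B\pmod2$, and write
$c=B\omega+2a$. Then $w_{r,\sigma}$ becomes a function of $a\in H$, and
$\delta(c)\equiv\delta_0+\lambda(a,a)\pmod\Z$, where
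$\delta_0=\delta(B\omega)\in\frac14\Z$. Let $\rho={\rm lcm}(r,2)$. Directly
from the definition,
\begin{equation}\label{W}
w_{r,\sigma}(c+\rho x)=(-1)^{\sigma\cdot x}\,
\xi^{\delta(c+\rho x)-\delta(c)}\,w_{r,\sigma}(c),\qquad x\in\Z^m.
\end{equation}
The factor on the right depends on $a$ only through
$\e(\frac\rho r\lambda(a,x))$.

\begin{lem}\label{weights}
(a) The function $w_{r,\sigma}$ on $H$ is even and not identically zero.

(b) Let $H'$ be a sum of primary parts of $H$. Up to a scalar, at most one
nonzero function on $H'$ satisfies (\ref{W}) for all $x$ with class in $H'$.
Its support is a coset of $\frac\rho2H'$.
\end{lem}

\begin{proof}
(a) Evenness follows from $\nu\mapsto-\nu$. The Gauss sum equals
$\sum^{r,\sigma}\varphi(\nu)\xi^{a\cdot\nu}$, where
$\varphi(\nu)=\xi^{(\nu B\nu+2\omega B\nu)/4}$. For odd $r$, the vectors $\nu$
are distinct modulo $r$. For even $r$,
$$\varphi(\nu+ry)/\varphi(\nu)=(-1)^{(\sigma+(1+r/2)\omega)By}=1.$$
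In both cases we have the Fourier transform of a nonzero function on
$(\Z/r)^m$.

(b) Let $a$ and $a'$ lie in the supports of two solutions. If $x\in H'$ is
killed by $\rho/2$, then (\ref{W}) gives $\frac\rho r\lambda(a-a',x)=0$. Since
$\rho/r=2$ only when $\rho/2$ is odd, $\lambda(a-a',x)=0$. Hence
$a-a'\in\frac\rho2H'$. On such a coset, (\ref{W}) determines a solution from
one value.
\end{proof}

\subsection{Adjacent levels}
Let $p$ be a prime and $r=r_0p^s$ with $p\nmid r_0$. Put
$\rho_0={\rm lcm}(r_0,2)$ and write $H=H_p\oplus H'$. A structure $\sigma$ of
level $r$ gives a structure $\sigma_0$ of level $r_0$, namely
$\sigma_0=\sigma$ for odd $p$ and $\sigma_0=0$ for $p=2$. Let $\Gamma$ be the
automorphism of $\Q^{\rm ab}$ which fixes the roots of unity of $p$--power
order and is inverse to $\zeta\mapsto\zeta^{p^s}$ on those of order prime to
$p$.

\begin{lem}\label{compare}
Let the class of $x$ lie in $H'$, and put
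$y=(\delta(c+\rho_0x)-\delta(c))/r_0$. Then $y\in\Z_{(p)}$ and
\begin{equation}\label{Wp}
w_{r,\sigma}(c+\rho_0x)=(-1)^{\sigma_0\cdot x}\,\Gamma(\e(y))\,w_{r,\sigma}(c).
\end{equation}
There is an even function $\theta$ on $H_p$ such that
\begin{equation}\label{prod}
w_{r,\sigma}(a_p+a')=\theta(a_p)\,\Gamma(w_{r_0,\sigma_0}(a')),
\qquad a_p\in H_p,\ a'\in H'.
\end{equation}
If $p$ is odd, $\theta$ does not depend on $\sigma$.
\end{lem}

\begin{proof}
Let $N'=4|H'|$ for odd $p$ and $N'=|H'|$ for $p=2$. Both summands of
$$y=\frac{\rho_0}{2r_0}\,cB^{-1}x+\frac{\rho_0^2}{4r_0}\,xB^{-1}x$$
lie in $\frac1{N'}\Z$. Choose $k$ with $kp^s\equiv1\pmod{N'}$. Then
$c+\rho_0x$ and $c+\rho_0p^skx$ define the same spin$^c$ structure. Applying
(\ref{W}) to the latter gives the factor $(-1)^{\sigma_0\cdot x}\e(ky)$. This
is (\ref{Wp}).

Thus $a'\mapsto\Gamma^{-1}w_{r,\sigma}(a_p+a')$ satisfies the equations
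(\ref{W}) of level $r_0$ on $H'$. So does $w_{r_0,\sigma_0}|_{H'}$, which is
nonzero because $H_p\subset\frac{\rho_0}2H$. Lemma \ref{weights} gives
(\ref{prod}) and the evenness of $\theta$. Finally, let $p$ be odd. By
(\ref{shift}), changing $\sigma$ translates $w_{r,\sigma}$ and
$w_{r_0,\sigma}$ by the same element of order $2$, which lies in $H'$.
\end{proof}

Fix $p$, $r_0$ and $n\ge1$. For $S\in\F_M$, let $\overline S$ consist of the
components of levels $r_0p^s$, $s\le n$, taken modulo $h^n$. The image $\bA_M$
of $\A_M\otimes\Z_{(p)}$ is a module over
$$\bR=\Z_{(p)}[q]\Big/\prod_{s\le n}\Phi_{r_0p^s}(q)^n .$$
Cyclotomic polynomials belonging to different $r_0$ are comaximal over
$\Z_{(p)}$. Also, membership in a $\Z[1/N]$--submodule of a vector space can be
tested at each prime. This gives the following {\em local criterion}:
$$S\in\hA_M[1/N]\iff\overline S\in\bA_M\ \text{ for all $p\nmid N$ and all
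$r_0,n$.}$$

Let $P=q^{r_0}\in\bR$. For $y=y_0+p^ny_1$, with $y_0\in\Z$ and
$y_1\in\Z_{(p)}$, put $P^y=P^{y_0}\sum_j\binom{y_1}j(P^{p^n}-1)^j$. The sum is
finite, and $y\mapsto P^y$ is a homomorphism $\Z_{(p)}\to\bR^\times$ (compare
the Frobenius maps of \cite{BBuL}). At level $r_0p^s$, the element $P^y$ acts
as $\e(y/p^s)\Gamma(\e(-y))e^{r_0yh}$. So if $p\nmid b$, then (\ref{Wp}) says
that in every component
\begin{equation}\label{K}
\overline{\langle c+\rho_0x\rangle}=(-1)^{\sigma_0\cdot x}P^{-y}\,
\overline{\langle c\rangle}.
\end{equation}

\subsection{Laplace transform method}
Let $f\neq0$ be an integer, regarded as a $1\times1$ matrix. The {\em Laplace
transform} is the $\Z[q^{\pm1}]$--linear map
$$\Lap_f:\Z[q^{\pm1},z^{\pm1}]\to\A_f,\qquad
z^\ell\mapsto q^\ell\langle f+2\ell\rangle .$$
With $n=\nu+1$ we have
\begin{equation}\label{lap}
T_{r,\sigma}\Lap_f(z^\ell)=
\frac{e^{-(\ell^2/f+(f-\sn f)/4)h}}{\gamma_{\sn f}}\,
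{\sum}^{r,\sigma}\xi^{f(n^2-1)/4+\ell n}.
\end{equation}
In particular, $\Lap_f(z^\ell)=\Lap_f(z^{-\ell})$ in $\F$.

\medskip\noindent{\bf Example.}
The rule $\Lap_2(z^\ell)\mapsto v^{-\ell^2}$ identifies $\A_2$ with
$\Z[v^{\pm1}]$. For odd $r$, the map $T_r$ is, up to a unit, the expansion at
the square root of $\xi$ of odd order. For even $r$, the two functions
$w_{r,\sigma}$ satisfy (\ref{W}) with opposite signs, so they are linearly
independent. The two maps $T_{r,\sigma}$ are therefore equivalent to the
expansions at $v=\pm\xi^{1/2}$. Hence $\hA_2\cong\widehat{\Z[v]}_2$.
\medskip

Put $X_k=(q^{k+1};q)_{k+1}$ and
$$D_k=\frac{X_k}{1-q}=\prod_{i=1}^k(1-q^{2i+1})(1+q^i),\quad
G_k=(z-1)\prod_{i=1}^k(z+z^{-1}-q^i-q^{-i}).$$
Up to a unit, $G_k$ equals $(q^{-k}z;q)_{2k+1}$. We use the following theorem
of Beliakova, Chen and Le \cite[Theorem 2.2]{BCL}. {\em If $\varphi\in\Z[\ell]$
has degree at most $2$, then the $\Z[q^{\pm1}]$--linear map
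$z^\ell\mapsto q^{\varphi(\ell)}$ sends multiples of $G_k$ to multiples of
$X_k$.}

\begin{lem}\label{div}
If $G$ is a multiple of $G_k$, then $\Lap_f(G)/X_k\in\hA_f[1/f]$.
\end{lem}

\begin{proof}
Let $p\nmid f$. Since $n$ is arbitrary, it suffices to show that
$\overline{\Lap_f(G)}\in X_k\bA_f$. By (\ref{K}) with $x=2r_0/\rho_0$, the
function
$$\psi(\ell)=P^{\ell^2/fr_0}\,\overline{\Lap_f(z^\ell)}\in\bA_f$$
has period $r_0$.

Work modulo a power of $p$. Then $\bR$ is finite, and $P^{-1/fr_0}=q^\alpha$
for some $\alpha\in\Z$. In each residue field, $q$ has order $r_0$. So for
large $t$ the element $\zeta=q^{p^t}$ satisfies $\zeta^{r_0}=1$, and
$\zeta^j-1$ is a unit for $r_0\nmid j$. Fourier inversion gives
$\psi(\ell)=\sum_{j\bmod r_0}\zeta^{j\ell}\psi_j$ with $\psi_j\in\bA_f$. Hence
$$\overline{\Lap_f(z^\ell)}=\sum_jq^{\alpha\ell^2+jp^t\ell}\,\psi_j .$$
The theorem just quoted proves the claim modulo every power of $p$. This is
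enough, because $\bA_f/X_k\bA_f$ is finitely generated over $\Z_{(p)}$.
\end{proof}

\section{Universal invariants}

In this section we prove Theorem \ref{one}.

\subsection{Uniqueness}
For a generator $q^j\langle c\rangle$ put $x=j-\delta(c)+\delta_0$. Then
$x\equiv-\lambda(a,a)\pmod \Z$, so $bx\in\Z$. With $t=e^{h/b}$,
\begin{equation}\label{poly}
\xi^{\delta_0}e^{\delta_0h}\,T_{r,\sigma}(q^j\langle c\rangle)
=w_{r,\sigma}(a)\,\e(x/r)\,t^{bx}.
\end{equation}

\begin{lem}\label{uniq}
If $S\in\hA_M[1/N]$ has zero constant terms at all levels $r\ge2$, then $S=0$.
\end{lem}

\begin{proof}
Fix $r_0$ and $\sigma$. Choose a prime $p\nmid N$ with
$p\equiv1\pmod{4br_0}$. By (\ref{W}) and (\ref{prod}), the functions
$w_{r_0p^s,\sigma}$ are nonzero multiples of one function whose nonzero values
are $4b$--th roots of unity. So by (\ref{poly}), each $u\in\A_M[1/N]$ gives a
Laurent polynomial $U$ over $\Z[1/N,\e(1/4br_0)]$ such that
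$T_{r_0p^s,\sigma}(u)=U(\zeta_st)$, up to a unit independent of $u$. Here
$\zeta_s=\e((1-p^s)/br_0p^s)$ has order $p^s$.

Choose $u_n$ agreeing with $S$ modulo $h^n$ for $s\le n$. Then $U_n$ vanishes
at $\zeta_1,\dots,\zeta_n$ and at their conjugates. Hence it is divisible by
$(t^{p^n}-1)/(t-1)$, and each of its Taylor coefficients at $t=1$ tends to $0$
$p$--adically. These coefficients are eventually constant, so
$T_{r_0,\sigma}(S)=0$.
\end{proof}

\subsection{Diagonal linking matrices}
Let $B=\diag(f_1,\dots,f_m)$, and let $L^0$ be $L$ with zero framings. Let $K$
be a further link with odd colors. Put
$$\Theta_k(n)=\frac{\prod_{i=0}^k(q^n+q^{-n}-q^i-q^{-i})}{(1-q)X_k}
=\frac{G_k(q^n)+G_k(q^{-n})}{(1-q)X_k}\in\Z[q^{\pm1}].$$
Habiro's cyclotomic expansion, in the form of \cite[Theorem 3]{BBuL}, is
\begin{equation}\label{hab}
J_{L^0\sqcup K}\prod_i[n_i]=\sum_{\fk}C_\fk\prod_i\Theta_{k_i}(n_i),\qquad
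C_\fk\in D_{\max k_i}\,\Z[q^{\pm1}].
\end{equation}
Let $\varepsilon_f=1$ for $f>0$ and $\varepsilon_f=-q^{-1}$ for $f<0$. Define
\begin{equation}\label{Z}
Z(M,K)=\sum_\fk C_\fk\prod_iQ_{f_i,k_i},\qquad
Q_{f,k}=\varepsilon_f\,\Lap_f(G_k)/X_k .
\end{equation}
The sum converges in $\F_M$, by Lemma \ref{div} and since $D_k\to0$.

From (\ref{lap}) we get
$F_\pm=2\gamma_\pm/((1-\xi)\varepsilon_{\pm1}(\xi))$. Hence the constant term
of $Q_{f,k}$ is $F_{\sn f}^{-1}\sum^{r,\sigma}\xi^{f(n^2-1)/4}\Theta_k(n)$
whenever $X_k(\xi)\ne0$. If $r\ge2$ and some $X_{k_i}(\xi)=0$, then
$C_\fk(\xi)=0$. So for $r\ge2$ the constant terms of $Z(M,K)$ are
$\tau_r(M,K,\sigma)$.

Suppose $H_p$ is cyclic. Then we may assume $p\nmid f_i$ for $i>1$. The
quotient $(1-q)C_\fk/X_{k_1}$ is a Laurent polynomial, and Lemma \ref{div}
applies to the factors with $i>1$. Therefore
\begin{equation}\label{diagonal}
\overline{(1-q)Z(M,K)}\in\bA_M .
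\end{equation}

\subsection{The general case}
Let $L(f,1)$ be the result of surgery on the $f$--framed unknot.

\begin{lem}\label{top}
There is $Y=\#_iL(f_i,1)$ such that $M\#Y$ has a diagonal linking matrix. Each
$|f_i|$ is a prime outside any prescribed finite set, or a power of $2$. Powers
of $2$ occur only if $H_2$ is not cyclic.
\end{lem}

\begin{proof}
By \cite{Wa}, $\lambda$ is a sum of cyclic forms $(u/n)$, with $n$ a prime
power, and of forms on groups $(\Z/2^k)^2$. The latter become sums of cyclic
forms after adding $(1/2^k)$. For each $(u/n)$, choose a sign $\epsilon$ and a
large prime $\ell\equiv3\pmod4$ with $\epsilon\ell\equiv u\pmod n$. Then
$(1/\epsilon n\ell)\cong(u/n)\oplus(\pm1/\ell)$, since $-1$ is not a square
modulo $\ell$.
\end{proof}

The {\em standard} structure on $Y$ is $(1,\dots,1)$ if $4\mid r$, and $0$
otherwise. The invariants of $L(f,1)$ with a meridian of color $2j+1$ are the
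constant terms of
$$y_j=\varepsilon_f\,q\,\Lap_f(z^{j+1}-z^j)/(1-q),$$
which lies in $\hA_f[1/f]$ by Lemma \ref{div}.

\begin{lem}\label{gen}
Let $p\nmid f$, and keep only the standard structures. Then $\bA_f$ is
generated over $\bR$ by one element all of whose components are invertible. It
is also generated by the $\overline{y_j}$, $j\ge0$.
\end{lem}

\begin{proof}
By (\ref{prod}), the functions $w$ of levels $r_0p^s$ all have the same
support, a coset of $\frac{\rho_0}2H$. So the first claim follows from
(\ref{K}). For $r_0\le2$ we can take $\overline{\Lap_f(1)}$ as the generator.

If $r_0=1$, then $\overline{\Lap_f(z)}=P'\,\overline{\Lap_f(1)}$ with
$P'=P^{-1/f}$. The quotient $(1-q)/(P'-1)$ is a Laurent polynomial in $P'$, so
$\overline{y_0}$ generates. If $r_0=2$, then
$\overline{\Lap_f(z)}=qP^{-y}\,\overline{\Lap_f(1)}$ for some $y$. In the
residue field $qP^{-y}-1=q-1=-2\ne0$, so again $\overline{y_0}$ generates.

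If $r_0>2$, then $q^2-1$ is a unit. Modulo the $\overline{y_j}$, all
$\overline{\Lap_f(z^\ell)}$ coincide. The relations
$\Lap_f(z^{\ell+f})=q^{-2\ell-f}\Lap_f(z^\ell)$ show that $q^2-1$ kills their
common class.
\end{proof}

Take $Y$ as in Lemma \ref{top}, and put $N=d\,|H_1(Y)|$. For a choice $K$ of
odd colors on the meridians, let $y_K$ be the corresponding product of the
$y_j$, and let $Z_K=Z(M\#Y,K)$. By (\ref{diagonal}),
$(1-q)Z_K\in\hA_{M\#Y}[1/N]$. Apply Lemma \ref{uniq} to $M\#Y\#Y$, with $K$ in
one copy of $Y$ and $K'$ in the other, and restrict to standard structures on
both copies. This gives $Z_Ky_{K'}=Z_{K'}y_K$.

By Lemma \ref{gen}, at each level some $y_K$ is invertible. So there is
$Z\in\F_M$ with $Z_K=Zy_K$ for all $K$. Its constant terms are
$\tau_r(M,\sigma)$. We put $I_M=(1-q)Z$.

For $p\nmid N$, Lemma \ref{gen} provides an invertible generator
$g=\sum\alpha_K\overline{y_K}$ of $\bA_Y$, with $\alpha_K\in\bR$. Then
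$$\overline{I_M}\,g=\sum_K\alpha_K\overline{(1-q)Z_K}\in\bA_M\bA_Y=\bA_M\,g,$$
so $\overline{I_M}\in\bA_M$. By Lemma \ref{uniq}, $I_M$ does not depend on $Y$.
For each $p\nmid d$ we can choose $Y$ with $p\nmid N$. Hence
$I_M\in\hA_M[1/d]$. Lemma \ref{uniq} also shows that $I_M/(1-q)$ is
multiplicative under connected sum.

\subsection{The expansion at $q=1$}
Let $p\nmid2b$ and $r_0=1$. By (\ref{K}),
$\overline{I_M}=\varphi(q)\overline{\langle B\omega\rangle}$ with
$\varphi\in\Z_{(p)}[q]$. We have $T_1\langle B\omega\rangle=q^{-\delta_0}$.
Completing the square shows that the constant term of
$T_p\langle B\omega\rangle$ is $(\frac bp)\xi^k$, where $k\in\Z$ and
$k\equiv-\delta_0\pmod p$. So for $p>n$ the first $n$ terms of $T_1(I_M)$ in
powers of $q-1$, evaluated at $\xi$, are congruent to
$(\frac bp)(1-\xi)\tau_p(M)$ modulo $(\xi-1)^n$. These congruences characterize
$1-q$ times the Ohtsuki series \cite{Oh}.

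The Ohtsuki series has constant term $1/b$. Suppose $I_M\in\hA_M[1/N]$. By
(\ref{poly}),
$$-h/b\equiv\sum_jm_je^{x_jh}\pmod{h^2},$$
where $m_j\in\Z[1/N]$ and the denominators of the $x_j$ divide the exponent of
$H$. So for $p\nmid N$ the order of $H_p$ equals its exponent, that is,
$p\nmid d$. This completes the proof of Theorem \ref{one}. \qed

\section{Ohtsuki series}

\begin{pro}\label{rigid}
Let $S\in\hA_M[1/d]$ and $r=r_0p^s$ with $p\nmid r_0$.

(a) Let $|H_p|\le p$. If $T_{r_0,\sigma_0}S=0$, then $T_{r,\sigma}S=0$.

(b) Let $|H_p|\le p$, or let $p=2$ and $H_2\in\{\Z/4,\Z/8\}$. If
$T_{r_0}S=0$, then $T_rS=0$.
\end{pro}

\begin{proof}
Assume $s\ge1$. In case (a) put $w=w_{r,\sigma}$ and $w_0=w_{r_0,\sigma_0}$. In
case (b) let $w$ and $w_0$ be the sums over all structures. Lemma
\ref{compare}, applied to $r$ and to $r_0$, gives
$$w(a)=\theta(a_p)\,\Gamma(w_0(a')),\qquad w_0(a)=\theta_0(a_p)\,w_0(a'),$$
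with $\theta,\theta_0$ even and $\theta_0$ nowhere zero.

We claim that $\theta$ and $\theta_0$ depend only on $\lambda(a_p,a_p)$. If
$|H_p|\le p$, this value determines $a_p$ up to sign. Let $H_2$ be $\Z/4$ or
$\Z/8$. By (\ref{W}), $\theta_0(a_2)=\e(r_0^*\lambda(a_2,a_2))$, where
$r_0r_0^*\equiv1\pmod 8$. By (\ref{shift}), $\theta$ is invariant under
translation by the element of order $2$. So $\theta$ is constant on
$\{0,2\}$ and $\{1,3\}$, respectively on $\{0,4\}$, $\{2,6\}$ and
$\{1,3,5,7\}$. These sets are separated by $\lambda(a_2,a_2)$.

In the notation of (\ref{poly}), $\lambda(a_p,a_p)$ depends only on $bx$ modulo
a power of $p$. So does $\e(x/r)/\Gamma(\e(x/r_0))$. By Fourier expansion there
are constants $\varphi_\zeta\in\Q^{\rm ab}$, indexed by finitely many roots of
unity of $p$--power order, such that
$$w(a)\e(x/r)=\sum_\zeta\varphi_\zeta\,\zeta^{bx}\,
\Gamma\big(w_0(a)\e(x/r_0)\big).$$
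Hence, if $u\in\A_M[1/d]$ has expansion $U(t)$ at level $r_0$, its expansion at
level $r$ is $\sum_\zeta\varphi_\zeta\,(\Gamma U)(\zeta t)$.

Choose $u_n$ agreeing with $S$ modulo $h^n$ at both levels. Fix a $p$--adic
absolute value on $\Q^{\rm ab}$. Since $p\nmid d$, the coefficients of
$\Gamma U_n$ are bounded uniformly in $n$. By hypothesis, $\Gamma U_n$ is
divisible by $(t-1)^n$. As $|\zeta-1|<1$, each Taylor coefficient of
$(\Gamma U_n)(\zeta t)$ at $t=1$ tends to $0$. So the expansion of $S$ at level
$r$ vanishes.
\end{proof}

In particular, for squarefree $b$ the map $T_1$ is injective on $\hA_M$. For
$b=2$ this is the embedding $\widehat{\Z[v]}_2\subset\Z[[v-1]]$.

\medskip\noindent{\bf Sufficiency in Theorems \ref{two} and \ref{three}.}
Let $M$ and $M'$ have the same linking matrix and the same Ohtsuki series. Then
$S=I_M-I_{M'}$ satisfies $T_1S=0$. We pass from level $1$ to level $r$ one
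prime at a time, starting with $2$ if $r$ is even. Proposition \ref{rigid}
covers every step, except the first step in Theorem \ref{two} when $H_2$ is not
cyclic. That step is Proposition \ref{twoadic} below. Finally, the LMO
invariant and $b$ determine the Ohtsuki series \cite{Oh2}. \qed

\section{Non--cyclic $2$--torsion of order at most $8$}

\begin{pro}\label{twoadic}
Let $M$ and $M'$ have isomorphic linking forms and equal Ohtsuki series.
Suppose $H_2$ is not cyclic and $|H_2|\le8$. Then $T_r(I_M)=T_r(I_{M'})$ for
all $r=2^s$.
\end{pro}

\subsection{Reduction}
For a prime $\ell$ and $r\ge2$ we have
\begin{equation}\label{lens}
\tau_r(L(\pm\ell,1))\ne0 .
\end{equation}
Indeed, the constant term of $T_r\Lap_\ell(1)$ is a nonzero Gauss sum. That of
$T_r\Lap_\ell(z)$ differs from it by the factor $\xi^{-\ell^*}$ if
$\ell\ell^*\equiv1\pmod r$, by $0$ if $\ell\mid r$ is odd, and by $\xi^{-1/2}$
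if $\ell=2\mid r$.

So we may add such lens spaces to both manifolds. Adding $\RP$ if $|H_2|=4$, we
get $H_2=\Z/4\oplus\Z/2$ or $(\Z/2)^3$. Every form on these groups is diagonal.
Treating the odd part as in Lemma \ref{top}, we may assume that $M$ and $M'$
have the same diagonal matrix $B$, whose even entries are $(\pm4,2)$ or
$(2,2,2)$ and come first.

Embed $\overline\Q$ in $\C_2$, and take $p=2$, $r_0=1$. Let $f$ be odd. By
Lemma \ref{div} and (\ref{K}), at the levels $2^s$ the element $Q_{f,k}$ is
$\Lap_f(1)$ times an element of $\varprojlim_n\bR$. This ring maps to
$\Z_{(2)}[[q-1]]$, compatibly with the $2$--adic expansions at all $\e(1/2^s)$.
Sum (\ref{Z}) over the indices of the components with odd framing. Up to an
invertible factor depending only on $B$, we obtain
\begin{equation}\label{even}
Z(M)=\sum_\fk c_\fk D_K\prod_{f_i\ \rm even}Q_{f_i,k_i},\qquad
c_\fk\in\Z_{(2)}[[q-1]].
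\end{equation}
From now on $\fk$ has two or three entries, and $K=\max k_i$.

Put $v=t^2$ and $q=t^4$, where now $t=e^{h/4}$ at level $1$ and
$t=\e(1/4r)e^{h/4}$ at level $r=2^s\ge2$. By (\ref{shift}),
$T_r\Lap_2(z^\ell)$ is $v^{-\ell^2}$ times a factor independent of $\ell$.
Likewise $T_r\Lap_{\pm4}(z^\ell)$ is $t^{\mp\ell^2}$ times a factor which
depends only on the parity of $\ell$, and is independent of $\ell$ for $r=1$.
The evaluation of the Laplace transform in \cite[Lemma 3.2]{BBL} shows that
$Q_{2,k}$ corresponds to
$$Q_k(v)=v^{-(k+1)^2}\prod_{i=0}^k(1+v^{2i+1})^{-1}.$$
For $|v-1|<1$ we have $|Q_k(v)|=|1+v|^{-k-1}$.

A {\em domain} is a closed disc in $\C_2$ with finitely many open discs
removed. A {\em holomorphic} function on it is a uniform limit of rational
functions without poles there. A nonzero holomorphic function on a domain has
finitely many zeros, each of finite order \cite[Section 2.2]{FP}.

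\subsection{The case $(\pm4,2)$}
Let $\Lambda$ be the linear map $z^\ell\mapsto t^{\mp\ell^2}$, and put
$$\Phi_M(t)=\sum_\fk c_\fk\,\frac{D_K}{D_{k_1}}\,\Lambda(G_{k_1})\,Q_{k_2}(v).$$
Up to a unit, $T_1(I_M)$ is the expansion of this series at $t=1$. For
$r\ge2$, $T_r(I_M)$ is a fixed linear combination of the expansions of its even
and odd parts at $\e(1/4r)$.

Consider the domain $|t-1|\le\varrho$, $|t-i|\ge|2|^{1/2}$, with $\varrho<1$
close to $1$. It contains $1$ and $\e(1/4r)$, and it is stable under
$t\mapsto-t$. So it suffices to prove uniform convergence on it, for then
$\Phi_M=\Phi_{M'}$ there.

Let $\eta=|1+v|$. Then $|2|\le\eta\le\varrho^2$, so $|q-1|\le\eta^2$ and
$|q^2-1|\le\eta^3$. Up to a power of $t$, $\Lambda(z^\ell(z^2-1)^m)$ is the
$m$--th difference at $0$ of the function
$$j\mapsto q^{\mp(\ell j+j^2)}=\sum_{\alpha,\beta\ge0}
(q^{\mp1}-1)^\alpha(q^{\mp2}-1)^\beta
\binom{(\ell+1)j}\alpha\binom{j(j-1)/2}\beta .$$
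Only terms with $\alpha+2\beta\ge m$ contribute, so its absolute value is at
most $\eta^{3m/2}$. Using $(z-1)^2=(z^2-1)-2(z-1)$ and induction on $n$, we get
$$|\Lambda(z^\ell(z-1)^n(z^2-1)^m)|\le\eta^{3(n-1)/4+3m/2}.$$
Since $G_k=(z-1)\prod_{j=1}^k(z^{-1}(z-1)^2-q^{-j}(q^j-1)^2)$, it follows that
$|\Lambda(G_k)|\le\eta^{3k/2}$. Also $|D_K/D_{k_1}|\le\eta^{2(K-k_1)}$. The
general term of $\Phi_M$ is therefore bounded by
$\eta^{K/2-1}\le\varrho^K/|2|$, as required.

\subsection{The case $(2,2,2)$}
Now each $T_r(I_M)$ is a fixed multiple of an expansion of
$$\Phi_M(v)=\sum_\fk c_\fk D_K\,Q_{k_1}Q_{k_2}Q_{k_3}.$$
If $\varrho=|v-1|$ satisfies $|2|<\varrho<1$, the general term is at most
$\varrho^{-3}\max(|2|/\varrho,\varrho)^K$. So the series converges uniformly on
closed subannuli of this annulus, which contains $\e(1/2r)$ for $r=2^s\ge2$. In
general it diverges on the circle $|v-1|=|2|$, which separates the annulus from
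$v=1$. We cross the circle by a continuation in the style of Dwork, using the
next lemma. It is proved in the Appendix.

\begin{lem}\label{quasi}
Fix $j\ge0$ and $a\in\Z^3$ with $\min a_i=0$. There are $\kappa\in\Q$ and a
rational function $R$ over $\Q$ such that, for large $K$, the coefficient of
$(q-1)^j$ in $c_{(K-a_1,K-a_2,K-a_3)}$ is $\kappa^KR(K)$.
\end{lem}

Call a sequence {\em almost periodic} if it is a uniform limit of eventually
periodic sequences whose periods are powers of $2$. The sequences in Lemma
\ref{quasi} lie in $\Z_2$, and they are almost periodic. Indeed, if $R\ne0$,
then $|R(K)|^{\pm1}$ grows at most polynomially, so $|\kappa|\le1$. If
$|\kappa|<1$, the sequence tends to $0$. If $|\kappa|=1$, then $R$ has no pole
in $\Z_2$, and $\kappa^KR(K)$ is continuous on $\Z_2$.

Put $x=2(1-v)/(1+v)^2$ and $|a|=a_1+a_2+a_3$. The term of $\Phi_M$ with
$k_i=K-a_i$ is
$$(1+v)^{|a|-3}\,x^Kc_\fk u_\fk,$$
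where
$$u_\fk=\prod_{j=1}^K\frac{1-q^{2j+1}}{1-q}\cdot\frac{1+q^j}2\
\prod_{i=1}^3\prod_{j=0}^{k_i}\frac{v^{-2j-1}(1+v)}{1+v^{2j+1}}.$$
Use the supremum norm on the disc $|v-1|\le|2|^{3/4}$, where
$|q-1|\le|2|^{3/2}$. Each factor of $u_\fk$ is within $|2|^{1/2}$ of $1$, and
is $2$--adically uniformly continuous in $j$. Modulo functions of small norm,
the factors are thus periodic in $j$, and their product over a period has
$2$--power order. Hence, for fixed $a$, the sequence $K\mapsto c_\fk u_\fk$ is
almost periodic and has norm at most $1$.

We have $1-x=(v^2+4v-1)/(1+v)^2$. Both roots of the numerator lie on the circle
$|v-1|=|2|$. Remove from our disc the open discs of radius $|2|$ about these
roots and about $-1$. On the resulting domain $\Omega$ we have $|x|\le1$ and
$|1-x|=1$, so $|1-x^{2^n}|=1$ for all $n$.

If $(\varphi_K)$ eventually has period $2^n$, then $\sum\varphi_Kx^K$ is a
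polynomial in $x$ divided by $1-x^{2^n}$. So it extends from $\{|x|<1\}$ to a
holomorphic function on $\Omega$, of norm at most $\sup\|\varphi_K\|$. By
passing to the limit, the same holds for almost periodic sequences. The sum
over $a$ converges because $|2|\le|1+v|\le|2|^{3/4}$. Thus $\Phi_M$ extends
holomorphically to $\Omega$.

The part of $\Omega$ where $|x|<1$ contains the disc $|v-1|<|2|$ and the
annulus $|2|<|v-1|\le|2|^{3/4}$. The difference $\Phi_M-\Phi_{M'}$ has zero
Taylor series at $1$. So it vanishes on $\Omega$, and then on the whole annulus
$|2|<|v-1|<1$. This proves Proposition \ref{twoadic}. \qed

\section{Counterexamples}

\subsection{Seifert manifolds}
Let $S(\beta_1/\alpha_1,\beta_2/\alpha_2,\beta_3/\alpha_3)$, with $\alpha_i>0$,
be obtained by surgery on the $0$--framed unknot and three of its meridians,
with coefficients $\alpha_i/\beta_i$. Suppose $E=\sum\beta_i/\alpha_i\ne0$.
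Then $|H|=|E|\alpha_1\alpha_2\alpha_3$. Put
$$\Psi_n(\alpha,\beta,V)=\e\Big(\frac{2Vn-\beta n^2}{4r\alpha}\Big)
\sum_{j\bmod\alpha}\e\Big(\frac{Vj-\beta(rj^2+nj)}\alpha\Big)$$
and $\phi_{\alpha,\beta}(n)=\Psi_n(\alpha,\beta,1)-\Psi_n(\alpha,\beta,-1)$. We
use two known results.

\begin{itemize}
\item The LMO invariant depends only on the $\alpha_i$, on $E$, and on the sum
of Dedekind sums $\sum s(\beta_i,\alpha_i)$ \cite[Section 5]{BNL}.
\item The $SU(2)$ invariant of level $r$ is
$C\sum_{n=1}^{r-1}\{n\}^{-1}\prod_i\phi_{\alpha_i,\beta_i}(n)$. The constant
$C$ depends only on $r$ and the same data, and
$|C|^{-1}=|\{1\}|\sqrt{2r\alpha_1\alpha_2\alpha_3}$
(\cite{LR}, \cite[Theorem 8.4]{Han}).
\end{itemize}

If $\alpha$ is coprime to $2r\beta$ and $\alpha\alpha^*\equiv1\pmod{4r}$, the
Chinese remainder theorem gives
\begin{equation}\label{coprime}
\Psi_n(\alpha,\beta,\pm V)=G\,\e\big(\alpha^*(\pm2Vn-\beta n^2)/4r\big),
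\qquad|G|=\sqrt\alpha,
\end{equation}
with $G$ independent of $n$ and of the sign.

If $4r\mid\alpha$, the shift $j\mapsto j+\alpha/2r$ shows that
$\Psi_n(\alpha,\beta,\pm1)=0$ unless $\beta n\equiv\pm1\pmod{2r}$. In that case
its absolute value is $\sqrt{2r\alpha}$. {\em So a fiber of order divisible by
$4r$ reduces the sum over $n$ to a single term, and that $n$ is coprime to
$2r$.}

\subsection{Necessity in Theorem \ref{two}}
Let $r\nmid6$. Let $g$ be an odd prime dividing $r$, or let $g=4$ with $r$
even. We construct $M$ and $M'$ with $|H_1|=g^2$, isomorphic linking forms,
equal LMO invariants and different $SU(2)$ invariants of level $r$. Then also
$\tau_r(M)\ne\tau_r(M')$. By (\ref{lens}), connected sums with lens spaces give
examples for every multiple $b$ of $g^2$.

We take $\alpha_i=ga_i$ for $i=1,2$, with numerators $\beta_i$ for $M$ and
$\beta_i'$ for $M'$. For $g\ge5$, let $a_1=a_2=1$, $(\beta_1,\beta_2)=(1,-1)$
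and $(\beta'_1,\beta'_2)=(2,-2)$. For $g=3,4$, let $a_2=(g-1)a_1-g$ and
$$(\beta_1,\beta_2)=(1,\ g-1+(g-2)a_2),\qquad
(\beta_1',\beta_2')=(1+(g-2)a_1,\ g-1).$$
Here $a_1>1$ is odd, $a_1\equiv1\pmod 3$ if $g=3$, and
\begin{equation}\label{choice}
\gcd(a_1a_2,r)=1,\qquad r\nmid a_1-1 .
\end{equation}
To achieve this, take $a_1\equiv1$ modulo every prime factor of $2r$, with one
modification. If $4\mid r$, require $a_1\equiv3\pmod4$. Otherwise, if
$9\mid r$, require $a_1\equiv4\pmod9$. Otherwise $r$ has a prime factor
$\ell\ge5$, and we choose $a_1$ modulo $\ell$ so that
$\ell\nmid a_1a_2(a_1-1)$.

For $g=3,4$, the numbers $g,a_1,a_2$ are pairwise coprime. Moreover
$\beta_i\equiv\beta'_i\pmod{a_i}$ and $\beta_i\equiv1\equiv-\beta_i'\pmod g$.
Dedekind reciprocity gives the following values.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
&g=3&g=4\\\hline
12s(\beta_1,\alpha_1)&3a_1-3+\frac2{3a_1}&4a_1-3+\frac1{2a_1}\\
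12s(\beta_2,\alpha_2)&\frac{a_2-34}6+\frac5{6a_2}&\frac{a_2-19}3+\frac5{6a_2}\\
12s(\beta_1',\alpha_1)&\frac{a_1-5}3+\frac2{3a_1}&a_1-3+\frac1{2a_1}\\
12s(\beta_2',\alpha_2)&\frac{3a_2-6}2+\frac5{6a_2}&\frac{4a_2-7}3+\frac5{6a_2}
\end{array}$$
So the primed and unprimed sums of Dedekind sums agree. For $g\ge5$ both are
zero. In all cases
$$\frac{\beta_1}{\alpha_1}+\frac{\beta_2}{\alpha_2}
=\frac{\beta'_1}{\alpha_1}+\frac{\beta'_2}{\alpha_2}=\frac UA,\qquad A=a_1a_2,$$
with $U$ an integer coprime to $A$. Choose a common third fiber with
$4g^2r\mid\alpha_3$ and $U\alpha_3+A\beta_3=1$. Then $E=1/A\alpha_3$ and
$|H|=g^2$, and the LMO invariants of $M$ and $M'$ agree.

Next we compare the linking forms. The meridians $x_0,\dots,x_3$ generate $H$,
with relations $x_1+x_2+x_3=0$ and $\alpha_ix_i+\beta_ix_0=0$. Since
$g^2\mid\alpha_3$, we get $x_0=0$. So $x_1,x_2$ form a basis of
$H\cong(\Z/g)^2$. Inverting the rational linking matrix gives
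$$\lambda(x_i,x_j)=\delta_{ij}\frac{\beta_i}{\alpha_i}
-\frac{\beta_i\beta_j}{\alpha_i\alpha_jE},\qquad i,j\in\{1,2\}.$$
The last term and $U/A$ have denominators coprime to $g$. Hence both forms have
the shape $(u/g)\oplus(-u/g)$, and they are isomorphic.

It remains to show that
$\phi_{\alpha_1,\beta_1}\phi_{\alpha_2,\beta_2}$ and
$\phi_{\alpha_1,\beta'_1}\phi_{\alpha_2,\beta'_2}$ differ at the number $n$
selected by the third fiber. Split the Gauss sum in
$\Psi_n(\alpha_i,\beta,\pm1)$ into factors modulo $g$ and modulo $a_i$. Since
$rj^2\equiv rj\pmod g$, the first factor is $g$ if
$\beta(n+r)\equiv\pm1\pmod g$, and $0$ otherwise.

For $g\ge5$ we have $n=1$, so the first product is nonzero and the second is
zero. For $g=3,4$, let $\mu=\pm1$ be congruent to $n+r$ modulo $g$. Only the
sign $\mu$ contributes for $M$, and only $-\mu$ for $M'$. Note that
$1/\alpha_1+1/\alpha_2=V/A$ with $V=a_1-1$. Recombining the factors modulo
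$a_1$ and $a_2$, we find that the two products are
$$g^2\,\Psi_n(A,U,\mu V)\qquad\text{and}\qquad g^2\,\Psi_n(A,U,-\mu V).$$
By (\ref{coprime}) they are nonzero, with ratio $\e(\mu A^*Vn/r)$. By
(\ref{choice}) this is not $1$. Theorem \ref{two} is proved. \qed

\subsection{Necessity in Theorem \ref{three}}
By (\ref{lens}), each $L(\ell,1)$ has a structure with nonzero invariant. So it
suffices to treat $b=p^2$. For odd $p$ there is only one structure, and the
examples above apply. Let $p=2$.

Put $a=r+1$ and $M_1=S(1/2,1/a,\beta_3/\alpha_3)$, where $4r\mid\alpha_3$ and
$(a+2)\alpha_3/2+a\beta_3=1$. Then $H_1(M_1)=\Z/2$, and the third fiber selects
$n=r-1$. We have $|\phi_{2,1}(n)|=4\sin(\pi n/2r)$, and
$|\phi_{a,1}(n)|=\sqrt a\,|\{1\}|$ by (\ref{coprime}). Hence
$$|\tau_r(M_1)|=\frac1{\sqrt2\,\sin(\pi/2r)},\qquad\text{whereas}\qquad
|\tau_r(\RP)|=\frac1{\sqrt2\,\cos(\pi/2r)}.$$
Since $r\ge4$ is even, $\cot^2(\pi/2r)\notin\Q(\xi)$. So
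$\tau_r(M_1)/\tau_r(\RP)\notin\Q(\xi)$.

Present $M_1$ and $\RP$ by the same matrix, with structures $\sigma$ and
$\sigma'$. By Theorem \ref{one} and the Example in Section 1, the pairs of
refined invariants of both manifolds are $\Q(\xi)$--combinations of the same
basis of $\C^2$. If these pairs were proportional, their ratio would lie in
$\Q(\xi)$. Therefore
$$\tau_r(M_1,\sigma)\,\tau_r(\RP,\sigma')\ne
\tau_r(\RP,\sigma)\,\tau_r(M_1,\sigma').$$
So $M_1\#\RP$ and $\RP\#M_1$, both with the structure $(\sigma,\sigma')$, form
the required pair. \qed

\section*{Appendix}

Here we prove Lemma \ref{quasi}. Put $q=e^h$ and
$$W=\sum_\fk c_\fk D_K\,\Theta_{k_1}(n_1)\Theta_{k_2}(n_2)\Theta_{k_3}(n_3)
\in\Q[n_1^2,n_2^2,n_3^2][[h]].$$
At level $1$, the Laplace transform is, up to a unit, the map
$e^{h\ell n}\mapsto e^{-h\ell^2/f}$. Equivalently, it sends $n^{2j}$ to
$(2j-1)!!\,(-2/fh)^j$. So by (\ref{hab}), $W$ is obtained from
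$J_{L^0}\prod[n_i]$ by making this substitution for each $i>3$ and multiplying
by a series in $h$. The rearrangement is legitimate: $C_\fk=O(h^{\max k_i})$,
and a monomial $h^ln^{2j}$ of $\Theta_k$ satisfies $l\ge k$ and $l\ge2j-k-2$.

Give $h$ the weight $6$. Give $n_i$, and the coordinates of a vector
$x_i\in sl_2^*\cong\C^3$, the weight $-4$ for $i\le3$ and $-3$ for $i>3$. The
substitution above preserves weights. Call a series {\em tame} if it has only
finitely many monomials below any given weight.

\smallskip
{\em Step 1.} The colored Jones polynomial is the image of the Kontsevich
integral under the $sl_2$ weight system. That integral is represented by the
exponential of a series of connected unitrivalent diagrams (see \cite{Oh3}).
For $L^0$ there are no struts. A connected diagram of degree $k$ with $l$ legs
has $l\le k+1$, and it contributes monomials of weight at least
$6k-4l\ge2k-4$. The weight is positive, except for the tripod with legs
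$1,2,3$. That tripod contributes $\kappa_0h^2\Delta$, where
$\Delta=\det(x_1,x_2,x_3)$ and $\kappa_0$ is a constant.

By Kirillov's formula, the trace of a symmetrized polynomial in the
$n$--dimensional module is obtained as follows. One applies a fixed power
series in the Laplacian, averages over the sphere of radius $n$, and multiplies
by $n$. Derivatives raise weights, and $[n_i]/n_i$ is tame. After the
substitutions for $i>3$ we therefore get
$$W=\int_{(S^2)^3}\big(e^{\kappa_0h^2\Delta}\,\mathcal R\big)
(n_1u_1,n_2u_2,n_3u_3)\,du,$$
where $\mathcal R$ is a tame series in $h^{\pm1},x_1,x_2,x_3$.

\smallskip
{\em Step 2.} Put $\kappa=4\kappa_0^2$ and $\vartheta_K=K!^2/(2K+1)!^2$. Let
$\varphi$ be a polynomial and $l$ an integer. We claim that
$\frac1{(2K+l)!}\int\Delta^{2K+l}\varphi\,du$ is $4^K\vartheta_K$ times a
rational function of $K$.

We may average $\varphi$ over $SO(3)$, which makes it a polynomial in $\Delta$
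and the scalar products. Let $y=u_1\cdot u_2$, and let $s$ be the height of
$u_3$ over the plane of $u_1,u_2$. Then $y$ and $s$ are independent and uniform
on $[-1,1]$, and $\Delta^2=(1-y^2)s^2$. After integration over the longitude of
$u_3$, a polynomial in the scalar products becomes a polynomial in $y$ and
$s^2$. The claim now follows from the beta integrals
$\int(1-y^2)^{K+i}y^{2j}dy$ and $\int s^{2K+2j}ds$.

Fix $j$ and $a\in\Z^3$, and consider the monomials
$$\mathfrak m_{K,a,j}=h^{4K-|a|+j}\prod_{i=1}^3n_i^{2(K-a_i+1)},
\qquad |a|=a_1+a_2+a_3.$$
Their weight $6j+2|a|-24$ does not depend on $K$. So only finitely many
monomials of $\mathcal R$ contribute to them. Hence, for large $K$, the
coefficient of $\mathfrak m_{K,a,j}$ in $W$ is $\kappa^K\vartheta_K$ times a
rational function of $K$.

\smallskip
{\em Step 3.} We have
$$\frac{q^n+q^{-n}-q^i-q^{-i}}{h^2n^2}=
\sum_{l\ge1}\frac{2(hn)^{2l-2}}{(2l)!}\Big(1-\frac{i^{2l}}{n^{2l}}\Big).$$
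Take logarithms and sum over $i$, and treat $X_k$ in the same way. For
$k_i=K-a_i$ this gives
$$h^jD_K\prod_{i=1}^3\Theta_{k_i}(n_i)=
\vartheta_K\,R_a(K)\,\mathfrak m_{K,a,j}\,(1+\cdots).$$
Here $R_a$ is a nonzero rational function. The dots stand for a power series
without constant term in $h$, $h^2n_i^2$ and $n_i^{-2}$, whose coefficients are
polynomials in $K$. All these variables have positive weight.

Let $c_{a,j}(K)$ be the coefficient of $h^j$ in $c_\fk$. Only finitely many
pairs $(a,j)$, with $\min a_i=0$ and $j\ge0$, lie below a given weight. So the
coefficient of $\mathfrak m_{K,a,j}$ in $W$ equals
$\vartheta_KR_a(K)c_{a,j}(K)$ plus finitely many terms
$\vartheta_KR'(K)\,c_{a',j'}(K+l)$. In each of them $R'$ is rational, $l$ is
fixed, and $(a',j')$ has smaller weight. By Step 2 and induction on the weight,
$c_{a,j}(K)=\kappa^KR(K)$ for large $K$, with $R$ rational. The same then holds
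for the coefficients of $(q-1)^j$.

If such a sequence is not eventually zero, it determines $\kappa$ and $R$.
Since its terms are rational, $\kappa$ and $R$ are fixed by all automorphisms
of $\C$. Hence they are defined over $\Q$. \qed

\end{document}
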